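\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\ave}{ave}

\begin{document}
\title{Cotype, moduli of smoothness and the sharp Jackson inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a translation invariant Banach lattice $B$ of functions on $\R^d$ or $\T^d$ we study the inequality
$$
\Big\{\sum_{j\ge0}2^{-jrs}\omega^{r+1}(f,2^jt)_B^s\Big\}^{1/s}\le C\omega^r(f,t)_B,\leqno(*)
$$
which Ditzian and Prymak derived from uniform convexity of power type $s$. We replace uniform convexity by cotype $s$, which is necessary, and a condition on averages over cubes. A rearrangement invariant space satisfies $(*)$ if and only if it has cotype $s$ and its lower Boyd index exceeds $1$. The form of $(*)$ for differences with a fixed step is characterized in all translation invariant lattices. The results hold with a symmetric sequence norm in place of $\ell_s$, and identify the best such norm. We also construct lattices of cotype $2$ in which the critical exponent of $(*)$ is any prescribed number in $[2,\infty)$.

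\medskip\noindent
{\bf Key words and phrases:} Moduli of smoothness, sharp Jackson inequality, Banach lattices, cotype, Boyd indices.

\noindent{\bf AMS subject classification:} 41A17, 41A63, 46B42, 46E30, 60G42.
\end{abstract}

\section{Introduction}

Let the translations $T_hf=f(\cdot+h)$ form a strongly continuous group of isometries on a Banach space $B$ of functions on $\R^d$ or $\T^d$. Put $\Delta_h=T_h-I$ and $\omega^r(f,t)=\sup_{|h|\le t}\|\Delta_h^rf\|$, where $\|\cdot\|$ is the norm of $B$. Ditzian and Prymak \cite[Theorem 1.1]{DP} considered reflection invariant norms that are uniformly convex of power type $s$, $2\le s<\infty$, that is,
\begin{equation}\label{uc}
\max(\|F+G\|,\|F-G\|)^s\ge\|F\|^s+m\|G\|^s
\end{equation}
for some $m>0$. For such norms they proved
\begin{equation}\label{dp}
2^{-nr}\Big\{\sum_{j=1}^n2^{jrs}\omega^{r+1}(f,2^{-j})^s\Big\}^{1/s}\le C\omega^r(f,2^{-n}).
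\end{equation}
The case of $L_p$ had been obtained in \cite{DDT} by Littlewood--Paley theory. Related estimates under \eqref{uc} are in \cite{KT}. Inequalities of this type for Lorentz spaces, including the nonreflexive $L_{p,1}$, $1<p<\infty$, were deduced in \cite{GOTT} from the sharp embeddings of \cite{ST}. Variational inequalities for averages are known to follow from uniform convexity \cite{AR} and, in $L_p(X)$, to force $X$ to have martingale cotype \cite{HLM}. Here we ask what \eqref{dp} requires of a given function space $B$.

We call $B\ne\{0\}$ a \emph{homogeneous lattice} if it is continuously imbedded in $L_{1,\rm loc}$, translations act on it as above, and $|g|\le|f|$ with $f\in B$ and $g$ measurable implies $g\in B$ and $\|g\|\le\|f\|$. Let $\|\cdot\|_\Lambda$ be a norm on finitely supported sequences which is invariant under permutations and changes of signs. We assume that the norm $\Lambda(N)$ of a sequence of $N$ ones tends to infinity with $N$. For an infinite sequence we take the supremum over its finite parts. We say that $B$ has \emph{cotype $\Lambda$} if for all finite families in $B$
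\begin{equation}\label{cot}
\big\|\{\|F_k\|\}_k\big\|_\Lambda\le C\Big\|\Big(\sum_k|F_k|^2\Big)^{1/2}\Big\|.
\end{equation}
For $\Lambda=\ell_s$, $2\le s<\infty$, this is the usual cotype $s$ (see \cite[Sections 1.d, 1.f]{LT}). With $A_tf(x)$ the mean of $f$ over $x+[-t,t]^d$, we use two further conditions.
\begin{itemize}
\item[(A)] For some $p>1$ we have $\|(A_t|f|^p)^{1/p}\|\le C\|f\|$ for all $t>0$ and $f\in B$.
\item[(D)] For some $n$ and some $\theta<1$ we have $\|\sum_{l=0}^{n-1}T_{lh}f\|\le\theta n\|f\|$ whenever the functions $T_{lh}f$, $0\le l<n$, have disjoint supports.
\end{itemize}
We will see that (D) implies (A). With $p=1$, condition (A) would hold automatically; in lattices that are not translation invariant that case is the setting of the direct and inverse theorems of \cite{V}. Our main results are as follows.

\begin{theorem}\label{main}
Suppose $B$ is a homogeneous lattice on $\R^d$ or $\T^d$ and $r\ge1$ is an integer.

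{\rm(a)} If $B$ has cotype $\Lambda$ and satisfies {\rm(A)}, then
\begin{equation}\label{J}
\big\|\{2^{-jr}\omega^{r+1}(f,2^jt)\}_{j\ge0}\big\|_\Lambda\le C\omega^r(f,t),\qquad t>0.
\end{equation}

{\rm(b)} Conversely, $B$ has cotype $\Lambda$ if \eqref{J} holds, or merely if
\begin{equation}\label{Jn}
2^{-nr}\big\|\{2^{jr}\omega^{r+1}(f,2^{-j})\}_{j=1}^n\big\|_\Lambda\le C\omega^r(f,2^{-n}),\qquad n\ge1.
\end{equation}

{\rm(c)} If $B$ is rearrangement invariant, then each of \eqref{J} and \eqref{Jn} holds if and only if $B$ has cotype $\Lambda$ and its lower Boyd index exceeds $1$.
\end{theorem}

For $\Lambda=\ell_s$, \eqref{Jn} is \eqref{dp}. The proof in \cite{DP} rests on an inequality for a fixed step $h$ (Theorem 2.1 there). For that inequality we have a complete answer with no additional hypothesis on the lattice.

\begin{theorem}\label{step}
Suppose $B$ is a homogeneous lattice on $\R^d$ or $\T^d$ and $r\ge1$ is an integer. Then
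\begin{equation}\label{S}
\big\|\{2^{-jr}\|\Delta_{2^jh}^{r+1}f\|\}_{j\ge0}\big\|_\Lambda\le C\|\Delta_h^rf\|\qquad\text{for all }f\in B,\ h\in\R^d,
\end{equation}
if and only if $B$ has cotype $\Lambda$ and satisfies {\rm(D)}.
\end{theorem}

In particular, every lattice covered by \cite{DP} satisfies the hypotheses of Theorem \ref{main}(a) with $\Lambda=\ell_s$. A vector-valued version, Theorem \ref{vec}, contains \cite[Theorem 1.1]{DP} also for spaces that are not lattices.

The sufficiency in Theorem \ref{main}(c) could also be reached by the method of \cite{DDT}. Part (a) uses neither a square function estimate nor a convex renorming, and Example \ref{nomax} gives a space to which it applies and in which both are unavailable.

It is natural to expect that in every homogeneous lattice \eqref{dp} is equivalent to cotype $s$ together with some condition independent of $s$. This is false.

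\begin{theorem}\label{counter}
For every $2\le\sigma<\infty$ there is a homogeneous lattice on $\T$ of cotype $2$ in which, for each $r$, \eqref{dp} holds if and only if $s>\sigma$.
\end{theorem}

For lattices that fail (A) and are not rearrangement invariant we have no geometric criterion for \eqref{J} itself.

Constants may depend on $B$, $\Lambda$, $d$ and $r$, but not on functions, steps or the number of terms. Scalars are complex, real spaces being complexified. Functions on $\T^d$ are regarded as $2\pi$-periodic functions on $\R^d$, and $\ave$ denotes a mean value.

\section{The basic factorization}

In this section we split a function pointwise into pieces that control its martingale differences. The mechanism is modelled on Figiel's proof that lattice convexity and concavity give uniform convexity (see \cite{F} and \cite[Theorem 1.f.1]{LT}), but no lattice norm enters.

Let $X$ be a Banach space with norm $|\cdot|$. Suppose that $1<p\le2\le q<\infty$ and $c>0$ are such that every finitely valued random vector $\xi$ in $X$ satisfies
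\begin{equation}\label{two}
(\E|\xi|^p)^{q/p}\ge|\E\xi|^q+c^q(\E|\xi-\E\xi|^p)^{q/p}.
\end{equation}

\begin{theorem}\label{fact}
Let $P_0,\dots,P_N$ be the conditional expectations for successively coarser finite partitions of a probability space. For $g\in L_p(X)$ put $g_k=P_kg$ and $d_k=g_k-g_{k+1}$. Then there are functions $F_0,\dots,F_{N-1}\ge0$ such that
\begin{equation}\label{fac}
\sum_kF_k^q\le|g|^q\qquad\text{and}\qquad c^pP_{k+1}|d_k|^p\le P_{k+1}F_k^p .
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
For scalars, \eqref{two} holds with $q=2$ and $c^2=(p-1)/2$. Indeed, by \cite{BCL},
$$
\tfrac12(\|x+y\|_p^2+\|x-y\|_p^2)\ge\|x\|_p^2+(p-1)\|y\|_p^2,\qquad1<p\le2.
$$
Take $x=(\xi+\E\xi)/2$ and $y=(\xi-\E\xi)/2$, and note that $\|x\|_p\ge|\E\xi|$. If $X$ satisfies \eqref{uc}, then $L_p(X)$, $1<p\le2$, is also uniformly convex of power type $s$ \cite{F}. It therefore satisfies the displayed inequality with the exponent $s$ in place of $2$ and some positive constant in place of $p-1$ \cite{BCL}. The same substitution gives \eqref{two} with $q=s$.
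\end{remark}

\begin{proof}[Proof of Theorem \ref{fact}]
Set
$$v_k=c(P_{k+1}|d_k|^p)^{1/p},\qquad u_k=(|g_{k+1}|^q+v_k^q)^{1/q}.$$
These functions and $g_{k+1}$ are constant on the cells of $P_{k+1}$. Applying \eqref{two} to $g_k$ on each such cell, we get $P_{k+1}|g_k|^p\ge u_k^p$. Define
$$
G_0=|g|,\qquad G_{k+1}=G_k\frac{|g_{k+1}|}{u_k},\qquad F_k=G_k\frac{v_k}{u_k},
$$
with $0/0=0$. Then $G_{k+1}^q+F_k^q\le G_k^q$, which gives the first inequality in \eqref{fac}.

We show by induction that $P_kG_k^p\ge|g_k|^p$. For $k=0$ this is Jensen's inequality. If it holds for $k$, then $P_{k+1}G_k^p\ge P_{k+1}|g_k|^p\ge u_k^p$. Multiplying by $(|g_{k+1}|/u_k)^p$ gives the assertion for $k+1$. Multiplying instead by $(v_k/u_k)^p$ gives $P_{k+1}F_k^p\ge v_k^p$, the second inequality in \eqref{fac}.
\end{proof}

\section{The conditions on the space}

In this section we relate (D) to the Boyd index and to (A). Write $M_n^h=\frac1n\sum_{l=0}^{n-1}T_{lh}$. Let $\beta_n$ be the supremum of $\|M_n^hf\|$ over all $h$ and all $f$ with $\|f\|\le1$ for which the $T_{lh}f$, $0\le l<n$, are disjoint. Condition (D) says that $\beta_n<1$ for some $n$. Since $M_{nm}^h=M_m^{nh}M_n^h$, we have $\beta_{nm}\le\beta_n\beta_m$.

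\begin{remark}\label{boyd}
Let $B$ be rearrangement invariant. The sum of $n$ disjoint translates of $f$ has $n$ times the distribution function of $f$. Moreover, every $f$ (on $\T^d$, every $f$ supported on at most $1/n$ of the torus) has a rearrangement with $n$ disjoint translates in the direction $e_1$. So $n\beta_n$ is the norm of the dilation $f^*(u)\mapsto f^*(u/n)$. The lower Boyd index is $\lim_n\log n/\log(n\beta_n)$ (see \cite[Section 2.b]{LT}), and by submultiplicativity it exceeds $1$ exactly when (D) holds.
\end{remark}

\begin{theorem}\label{DA}
If a homogeneous lattice satisfies {\rm(D)}, then it satisfies {\rm(A)}. Moreover, for some $p>1$, all $h\in\R^d$ and all integers $t\ge1$,
\begin{equation}\label{Ad}
\Big\|\Big(\frac1{2t+1}\sum_{|l|\le t}|T_{lh}f|^p\Big)^{1/p}\Big\|\le C\|f\|.
\end{equation}
\end{theorem}

\begin{proof}
We treat both claims at once. For (A), let $U_t=[-t,t]^d$ with Lebesgue measure. For \eqref{Ad}, let $U_t=[-t,t]\cap\Z$ with counting measure, and read $x+u$ and $T_u$ as $x+uh$ and $T_{uh}$. In this proof $A_t=\ave_{u\in U_t}T_u$. In both cases $A_t$ is a contraction and $|U_{Lt}|\le3L^d|U_t|$ for $t>0$, $L\ge1$.

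We first find $\varepsilon>0$ such that, for $f\ge0$ vanishing outside a set $S$,
\begin{equation}\label{thin}
A_t\one_S\le\delta\quad\text{implies}\quad\|A_tf\|\le C\delta^\varepsilon\|f\|.
\end{equation}
We may assume $\delta<1$. For an integer $L\ge1$ and $u\in U_{t/L}$ put
$$
S_u=\{x\in S:\ x+lu\in S\text{ for some }1\le l<L\},\qquad f_u=f\one_{S\setminus S_u}.
$$
For fixed $x$ and $l$, the set of $u\in U_{t/L}$ with $x+lu\in S$ has measure at most $\delta|U_t|$. Hence $\ave_u\one_{S_u}\le3L^{d+1}\delta$.

The functions $T_{lu}f_u$, $0\le l<L$, are disjoint. Since $U_t\subset lu+U_{2t}$, we have $A_tf_u\le CA_{2t}M_L^uf_u$, and so $\|A_tf_u\|\le C\beta_L\|f\|$. The map $u\mapsto f_u$ is continuous into $B$, because multiplication by $T_v\one_S$ is the operator $T_v\one_ST_{-v}$. From $f=\ave_uf_u+f\ave_u\one_{S_u}$ we obtain
$$\|A_tf\|\le C(\beta_L+L^{d+1}\delta)\|f\|.$$
With $n,\theta$ from (D), take the largest $L=n^k$ such that $L^{d+2}\le1/\delta$. As $\beta_L\le\theta^k$, \eqref{thin} follows.

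Now let $f\ge0$ be arbitrary. Put $a=A_{2t}f$, $b=A_{3t}f$ and $S^m=\{f>2^ma\}$ for $m\ge0$. For $y\in x+U_t$ we have
$$C^{-1}A_tf(x)\le a(y)\le Cb(x).$$
The left inequality and Chebyshev's inequality give $A_t\one_{S^m}\le C2^{-m}$; where $A_tf(x)=0$ this is trivial. Using the right inequality on $\{f\le a\}$ and on each $S^m\setminus S^{m+1}$, we get
$$
A_t(f^p)\le Cb^{p-1}w\le Cw^p,\qquad w=b+\sum_{m\ge0}2^{m(p-1)}A_t(f\one_{S^m}).
$$
By \eqref{thin}, $\|w\|\le C\|f\|$ when $1<p<1+\varepsilon$.
\end{proof}

\section{Sharp Jackson inequality on $\R^d$ or $\T^d$}

For a finite measure $\mu$ on $\R^d$, the operator $\int T_u\,d\mu(u)$ has norm at most $\|\mu\|$. We call $\int e^{iu\cdot\xi}d\mu(u)$ its symbol; composition of operators corresponds to multiplication of symbols. If $m$ ranges over a bounded subset of $C_c^\infty$, the operators with symbols $m(\ell\xi)$, $\ell>0$, are uniformly bounded.

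Fix $\phi\in C_c^\infty$ equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$. Put $\ell_k=2\pi2^k$ for $k\in\Z$. Let $V_k$ have the symbol $\phi(\ell_k\xi)$, and let $Q_k=V_k-V_{k+1}$. The symbol of $Q_k$ is $\psi(\ell_k\xi)$, where $\psi$ is supported in $1/4\le|\xi|\le1$.

We will use repeatedly the following consequence of the symmetry of $\Lambda$:
\begin{equation}\label{conv}
\Big\|\Big\{\sum_k2^{-|j-k|}b_k\Big\}_j\Big\|_\Lambda\le3\|\{b_k\}\|_\Lambda,\qquad b_k\ge0.
\end{equation}
The next lemma is a routine reduction. It is valid for every strongly continuous isometric action of $\R^d$ on a Banach space.

\begin{lemma}\label{LPJ}
The inequality \eqref{J} holds for every $r$ provided that, for all $g\in B$,
\begin{equation}\label{LP}
\big\|\{\|Q_kg\|\}_{k\in\Z}\big\|_\Lambda\le C\|g\|.
\end{equation}
\end{lemma}

\begin{proof}
Since $\omega^r(f,2t)\le2^r\omega^r(f,t)$, we may take $t=\ell_n$. Choose a Schwartz function $\rho$ with integral $1$ and Fourier transform supported in $|\xi|\le1/2$, and let $J=\int\rho(u)(I-T_{tu})^rdu$. The symbol of $I-J$ vanishes for $|t\xi|>1/2$, so $I-V_n=(I-V_n)J$. Thus
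\begin{equation}\label{jack}
\|f-V_nf\|\le C\int|\rho(u)|(1+|u|)^rdu\;\omega^r(f,t)\le C\omega^r(f,t).
\end{equation}

Choose $\zeta_1,\dots,\zeta_d\in C_c^\infty$ with sum $1$ on the support of $\psi$, and with $\zeta_\nu$ supported in $\{|\xi|\le2,\ \xi_\nu\ne0\}$. The functions $\zeta_\nu(\xi)\delta^r(e^{i\delta\xi_\nu}-1)^{-r}$, $0<\delta\le1$, form a bounded subset of $C_c^\infty$. Taking $\delta=2^{-k}=t/\ell_{n+k}$, we obtain for $k\ge0$
$$
b_k:=2^{-kr}\|Q_{n+k}f\|\le C\sum_{\nu=1}^d\|Q_{n+k}\Delta_{te_\nu}^rf\|.
$$
Hence $\|\{b_k\}\|_\Lambda\le C\omega^r(f,t)$ by \eqref{LP}.

The kernel of $V_k$ is a dilate of a Schwartz function, so $\|\Delta_h^{r+1}V_k\|\le C\min(1,|h|/\ell_k)^{r+1}$. Also $Q_k=V_{k-1}Q_k$. Write
$$f=(f-V_nf)+\sum_{k=0}^{K-1}Q_{n+k}f+V_{n+K}f$$
and let $K\to\infty$. The modulus of the last term tends to zero, and with \eqref{jack} we get
$$
2^{-jr}\omega^{r+1}(f,2^jt)\le C2^{-jr}\omega^r(f,t)+C\sum_{k\ge0}2^{-|j-k|}b_k.
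$$
Now \eqref{conv} gives \eqref{J}.
\end{proof}

We pass from martingales to convolutions by averaging over shifted dyadic grids, a device familiar from \cite{GJ}.

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
By H\"older's inequality we may assume $p\le2$ in (A). Note that (A) implies $B\subset L_{p,\rm loc}$. For $y\in\R^d$ let $P_k^y$ average over the cubes $y+\ell_k(\nu+[0,1)^d)$, $\nu\in\Z^d$. These operators preserve periodicity. For $F\ge0$ we have $P_k^yF\le2^dA_{\ell_k}F$, so they are bounded on $B$.

Fix $g\in B$ and $N$, and put $d_k^y=P_k^yg-P_{k+1}^yg$ for $|k|\le N$. Apply Theorem \ref{fact}, with $q=2$, on each cube of side $\ell_{N+1}$. The formulas in its proof give measurable functions $F_k$, periodic if $g$ is, with $\sum F_k^2\le|g|^2$. Since $d_k^y$ is constant on the cubes of side $\ell_k$,
$$
|d_k^y|^p\le2^dP_{k+1}^y|d_k^y|^p\le CP^y_{k+1}F_k^p\le CA_{\ell_{k+1}}F_k^p.
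$$
By (A), $\|d_k^y\|\le C\|F_k\|$. Hence \eqref{cot} gives, uniformly in $y$ and $N$,
\begin{equation}\label{mart}
\big\|\{\|d_k^y\|\}_{|k|\le N}\big\|_\Lambda\le C\|g\|.
\end{equation}

The function $P_k^yg=T_{-y}P_k^0T_yg$ is continuous in $y$. Its mean over $y\in[0,\ell_{N+1})^d$ is the convolution of $g$ with $\ell_k^{-d}\prod_\nu(1-|u_\nu|/\ell_k)_+$. Therefore $g\mapsto\ave_yd_k^y$ has the symbol $m(\ell_k\xi)$, where
$$
m(\xi)=\prod_{\nu=1}^d\Big(\frac{\sin(\xi_\nu/2)}{\xi_\nu/2}\Big)^2\cdot\Big(1-\prod_{\nu=1}^d\cos^2\frac{\xi_\nu}2\Big).
$$
As $m>0$ for $0<|\xi|<2\pi$, we have $\psi/m\in C_c^\infty$, and so $\|Q_kg\|\le C\ave_y\|d_k^y\|$. Averaging \eqref{mart} over $y$ gives \eqref{LP}, and Lemma \ref{LPJ} completes the proof.
\end{proof}

\begin{remark}
Let $E_\lambda(f)$ be the distance from $f$ to the elements of $B$ with spectrum in $|\xi|\le\lambda$. The proof of \eqref{jack}, with $r+1$ in place of $r$, gives the classical estimate $E_{1/t}(f)\le C\omega^{r+1}(f,t)$. Thus \eqref{J} implies the sharp Jackson inequality for best approximation,
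$$\big\|\{2^{-jr}E_{1/(2^jt)}(f)\}_{j\ge0}\big\|_\Lambda\le C\omega^r(f,t).$$
\end{remark}

For a Banach space $X$, let $B(X)$ be the closure of the finite sums $\sum f_lx_l$, $f_l\in B$, $x_l\in X$, in the norm $\|\,|f|\,\|$.

\begin{theorem}\label{vec}
Suppose $X$ satisfies \eqref{uc}. Suppose $B$ is a homogeneous lattice satisfying {\rm(A)} and $(\sum\|F_k\|^s)^{1/s}\le C\|(\sum|F_k|^s)^{1/s}\|$. Then \eqref{J} holds in $B(X)$ with $\Lambda=\ell_s$.
\end{theorem}

\begin{proof}
By Remark \ref{rem} we can use Theorem \ref{fact} with $q=s$ in the preceding proof. Then $\sum F_k^s\le|g|^s$, and the assumption on $B$ gives \eqref{mart}. The remaining steps use only the action of translations.
\end{proof}

To recover \cite[Theorem 1.1]{DP} for a space $X$ and $f\in X$, take $B=L_s(\R^d)$ and $f_R(x)=R^{-d/s}\eta(x/R)T_xf$, where $\eta\in C_c^\infty$ and $\|\eta\|_s=1$. Each modulus of $f_R$ in $L_s(X)$ tends to the corresponding modulus of $f$ in $X$ as $R\to\infty$.

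\section{Differences with a fixed step}\label{secstep}

In this section we prove Theorem \ref{step}, except for the necessity of cotype, which is proved in Section \ref{secnec}. Fix $h$ and write $T=T_h$, $M_n=M_n^h$ and $D_j=T^{2^j}-I$. Since $D_j=2^jM_{2^j}\Delta_h$, we have
\begin{equation}\label{id}
2^{-jr}\Delta_{2^jh}^{r+1}f=M_{2^j}^rD_j\Delta_h^rf.
\end{equation}

\begin{proof}[Cotype $\Lambda$ and {\rm(D)} imply \eqref{S}]
By \eqref{id} it suffices to show, for each $N$, that
\begin{equation}\label{erg}
\big\|\{\|M_{2^j}D_jg\|\}_{0\le j<N}\big\|_\Lambda\le C\|g\|.
\end{equation}
By continuity we need this only for a dense set of $h$. For such a set there is a measurable map $\iota$ from the underlying space to $\Z/2^N\Z$ with $\iota(x+h)=\iota(x)+1$. On $\R^d$, for $h\ne0$, take $\iota(x)=\lfloor x\cdot h/|h|^2\rfloor$. On $\T^d$, for $h=2\pi2^{-K}a$ with $K\ge N$, $a\in\Z^d$ and $a_1$ odd, take $\iota(x)=b\lfloor2^Kx_1/2\pi\rfloor$, where $ba_1\equiv1\pmod{2^N}$.

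For $y\in\Z/2^N\Z$, the blocks $\{x+lh:0\le l<2^N\}$ with $\iota(x)=y$ partition the space. Bisect them repeatedly, and let $P_k^y$ average over the resulting blocks of length $2^k$. Put $d_k^y=P_k^yg-P_{k+1}^yg$, and note that $|d_k^y|$ is constant on the blocks of length $2^{k+1}$. Theorem \ref{fact}, applied on each block of length $2^N$, gives $F_k$ with $\sum F_k^2\le|g|^2$ and
$$
|d_k^y|^p\le CP_{k+1}^yF_k^p\le C\ave_{|l|\le2^{k+1}}T^lF_k^p.
$$
Here $p\in(1,2]$ is chosen so that \eqref{Ad} holds. By \eqref{Ad} and \eqref{cot}, we have $\|\{\|d_k^y\|\}_{k<N}\|_\Lambda\le C\|g\|$.

Let $H_k^y$ be the union of the first halves of the blocks of length $2^{k+1}$. If $x$ has position $l$, $0\le l<2^k$, in such a block, then $d_k^y(x)=-\frac12T^{-l}M_{2^k}D_kg(x)$. As $y$ varies, the position of $x$ is uniformly distributed among $2^{k+1}$ values. Hence
$$
\ave_y\one_{H_k^y}d_k^y=-\tfrac14R_kD_kg,\qquad R_k=M_{2^k}^{-h}M_{2^k}^h.
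$$
So the numbers $b_k=\|R_kD_kg\|$ satisfy $\|\{b_k\}_{k<N}\|_\Lambda\le C\|g\|$.

Finally, $R_0=I$ and $R_k-R_{k+1}=-\frac14T^{-2^k}R_kD_k^2$. Also $M_{2^j}D_k=2^{k-j}M_{2^k}D_j$ has norm at most $2^{k+1-j}$. Inserting $I=R_j+\sum_{k<j}(R_k-R_{k+1})$, we obtain
$$\|M_{2^j}D_jg\|\le\sum_{k\le j}2^{k-j}b_k.$$
Now \eqref{conv} gives \eqref{erg}.
\end{proof}

\begin{proof}[The inequality \eqref{S} implies {\rm(D)}]
For $g\in B$, the function $(I-M_n)^rg$ belongs to the range of $\Delta_h^r$ and has norm at most $2^r\|g\|$. Moreover $\|D_jM_n\|\le2^{j+1}/n$. Using \eqref{S} and \eqref{id} and letting $n\to\infty$, we get
\begin{equation}\label{erg2}
\big\|\{\|M_{2^j}^rD_jg\|\}_{j\ge0}\big\|_\Lambda\le C\|g\|.
\end{equation}

Let $n=(r+1)2^L$, and let $g\ge0$ have disjoint translates $T^lg$, $0\le l<n$. For $0\le j<L$ write $M_{2^j}^rD_j=\sum_{0\le l<n}c_lT^l$. Evaluating the polynomial $\sum c_lz^l$ at $z=\exp(i\pi2^{-j})$ shows that $\sum|c_l|\ge2(2/\pi)^r$. By disjointness, $|M_{2^j}^rD_jg|=\sum|c_l|T^lg$. Since $M_{2n}T^lg\ge\frac12T^nM_ng$ for $0\le l<n$, it follows that
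$$
\|M_{2^j}^rD_jg\|\ge\Big\|M_{2n}\sum_l|c_l|T^lg\Big\|\ge(2/\pi)^r\|M_ng\|.
$$
Thus \eqref{erg2} gives $\beta_n\le C/\Lambda(L)$, which is less than $1$ for large $L$.
\end{proof}

\section{Necessity of the conditions}\label{secnec}

If the weak derivatives of $f$ up to order $r$ belong to $B$, then
$$\Delta_h^rf=\int_{[0,1]^r}T_{(\tau_1+\dots+\tau_r)h}(h\cdot\nabla)^rf\,d\tau.$$
Consequently, each of \eqref{Jn} and \eqref{S} implies, for such $f$,
\begin{equation}\label{W}
\big\|\{2^{jr}\|\Delta_{\pi2^{-j}e_1}^{r+1}f\|\}_{j\ge3}\big\|_\Lambda\le C\sum_{|\alpha|=r}\|\partial^\alpha f\|.
\end{equation}
We test \eqref{W} on rapidly oscillating functions. This produces an inequality of Paley type for lacunary Fourier coefficients.

\begin{lemma}\label{paley}
Suppose \eqref{W} holds. Let $G(x,y)=\sum_kf_k(x)\chi_k(y)$ be a finite sum in which $f_k\in B$ and the $\chi_k\in L_\infty(\T)$ have mean zero. Put $G_\nu=\sum_k\widehat\chi_k(\nu)f_k$. Then, with $C$ independent of $G$,
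$$
\big\|\{\|G_{2^j}\|\}_{j\ge0}\big\|_\Lambda\le C\liminf_{m\to\infty}\|G(x,2^mx_1)\|.
$$
\end{lemma}

\begin{proof}
It suffices to consider finitely many $j$. Both sides are then continuous in the $f_k$. After mollifying, we may assume that all derivatives of the $f_k$ belong to $B$. Choose periodic $Y_k$ with $Y_k^{(r)}=\chi_k$, and with $\lambda=2^m$ put
$$\Phi_m(x)=\lambda^{-r}\sum_kf_k(x)Y_k(\lambda x_1).$$
By the Leibniz rule,
$$\sum_{|\alpha|=r}\|\partial^\alpha\Phi_m\|=\|G(x,\lambda x_1)\|+O(1/\lambda).$$

For $\nu=2^j$, the operator $\Pi=\frac1{2\pi}\int_0^{2\pi}e^{-i\nu y}T_{ye_1/\lambda}\,dy$ is a contraction commuting with translations. By continuity of translation,
$$(i\nu\lambda)^r\Pi\Phi_m=e^{i\nu\lambda x_1}G_\nu+o(1)\quad\text{in }B.$$
For $h=\pi e_1/(\nu\lambda)$ we have $\|\Delta_h^{r+1}(e^{i\nu\lambda x_1}G_\nu)\|=\|(I+T_h)^{r+1}G_\nu\|$, which tends to $2^{r+1}\|G_\nu\|$. Hence
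$$(\nu\lambda)^r\|\Delta_h^{r+1}\Phi_m\|\ge2^{r+1}\|G_\nu\|-o(1).$$
Inserting these estimates in \eqref{W} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)} and end of the proof of Theorem \ref{step}]
We show that \eqref{W} implies \eqref{cot}. Apply Lemma \ref{paley} to $G=\sum_k\epsilon_kF_k(x)e^{i2^ky}$, and average over the signs $\epsilon_k=\pm1$. This gives
\begin{equation}\label{rad}
\big\|\{\|F_k\|\}\big\|_\Lambda\le C\liminf_{m\to\infty}\ave_\epsilon\Big\|\sum_k\epsilon_ke^{i2^{k+m}x_1}F_k\Big\|.
\end{equation}
For disjoint $F_k$ the right side equals $C\|\sum F_k\|$. As $\Lambda(N)\to\infty$, for large $N$ no disjoint family in $B$ is $2$-equivalent to the unit basis of $\ell_\infty^N$. A lattice with this property is $q$-concave for some $q<\infty$ \cite[Theorems 1.f.12 and 1.f.7]{LT}. In such a lattice Maurey's inequality \cite[Theorem 1.d.6]{LT} states that
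$$\ave_\epsilon\Big\|\sum\epsilon_kf_k\Big\|\le C\Big\|\Big(\sum|f_k|^2\Big)^{1/2}\Big\|.$$
Together with \eqref{rad}, this is \eqref{cot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(c)}]
Sufficiency follows from Remark \ref{boyd}, Theorem \ref{DA} and part (a). Suppose \eqref{Jn} holds. We already know \eqref{cot}, and must prove (D).

First, if $0\le f_k\uparrow f\in B$, then $f_k\to f$ in norm. Otherwise $\{f_k\}$ is not Cauchy, and the increments along a subsequence are nonnegative, have norms bounded below, and have sum at most $f$. This contradicts \eqref{cot}. So in estimating $\beta_n$ we may assume that $f\ge0$ is simple, with support of finite measure.

Let $n=2^L$, let the $T_{lh}f$, $0\le l<n$, be disjoint, and let $g$ be their sum. Let $\chi$ be the periodic indicator of $[0,2\pi/n)$, and take $G(x,y)=g(x)(n\chi(y)-1)$. Since $|n\widehat\chi(2^j)|\ge2/\pi$ for $0\le j<L$, Lemma \ref{paley} gives
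$$
\Lambda(L)\|g\|\le C\Big(\|g\|+n\liminf_{m\to\infty}\|g(x)\chi(2^mx_1)\|\Big).
$$
The functions $\chi(2^mx_1)$ tend weak$^*$ to $1/n$. For each $a>0$, the measure of $\{g\chi(2^mx_1)=a\}$ therefore tends to that of $\{f=a\}$, and is eventually at most twice as large. So for large $m$, $g\chi(2^mx_1)$ is a sum of two functions, each equimeasurable with a function bounded by $f$. Its norm is at most $2\|f\|$. Since $\|g\|\le n\|f\|$, we get $\beta_n\le C/\Lambda(L)$, and (D) follows.
\end{proof}

\section{Examples}

The Zygmund spaces were treated in Section 3 of \cite{DP} with exponents $s>p$. We can now give the exact estimate.

\begin{example}
Let $B$ be the Orlicz space on $\T^d$, with normalized measure, generated by $\Phi(u)=u^p\log^a(e+u)$, where $p\ge2$ and $a>0$. Let $\ell_\Psi$ be the Orlicz sequence space of a function equivalent at $0$ to $\Psi(u)=u^p\log^{-a}(e/u)$. Then \eqref{J} holds with $\Lambda=\ell_\Psi$. Every $\Lambda$ for which \eqref{Jn} holds satisfies $\|\cdot\|_\Lambda\le C\|\cdot\|_{\ell_\Psi}$.
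\end{example}

\begin{proof}
The lower Boyd index of $B$ is $p$. For $0<\varepsilon\le1$ we have $\log(e+u)\le\log(e+\varepsilon u)\log(e/\varepsilon)$, and so $\Phi(\varepsilon u)\ge\Psi(\varepsilon)\Phi(u)$. Also $\Phi(\sqrt u)$ is superadditive. Thus, if $(\sum|F_k|^2)^{1/2}$ has Luxemburg norm at most $1$, then
$$\sum\Psi(\|F_k\|)\le\sum\int\Phi(|F_k|)\le1.$$
So $B$ has cotype $\ell_\Psi$.

Conversely, if $\sum\Psi(\varepsilon_k)$ is small enough, there are disjoint sets of measures $1/\Phi(1/\varepsilon_k)\approx\Psi(\varepsilon_k)$. Their indicators have norms $\varepsilon_k$ and sum at most $1$. Hence cotype $\Lambda$ forces $\|\{\varepsilon_k\}\|_\Lambda\le C$. Theorem \ref{main} gives both claims.
\end{proof}

The remaining examples share one construction. Let $W$ be a translation invariant family of nonnegative functions on $\R$ or $\T$, closed under countable convex combinations. Assume that on each compact set the members of $W$ have uniformly bounded integrals, and that some member has a positive lower bound there. Define
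$$
\|f\|_W=\inf_{w\in W}\Big(\int|f|^2/w\Big)^{1/2},\qquad B_W=\{f:\|f\|_W<\infty\},
$$
where $0/0=0$ and $a/0=\infty$ for $a>0$.

\begin{lemma}
$B_W$ is a homogeneous lattice of cotype $2$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives the imbedding in $L_{1,\rm loc}$. Suppose $\int|f_n|^2/w_n\le a_n^2$ and $a=\sum a_n<\infty$. Then $w=\sum(a_n/a)w_n$ belongs to $W$ and satisfies $\int(\sum|f_n|)^2/w\le a^2$. This proves the triangle inequality and completeness.

Bounded functions of compact support are dense, and on a fixed compact set $\|f\|_W\le C\|f\|_2$. So translations are continuous. Finally, $\sum\|F_k\|_W^2\le\int\sum|F_k|^2/w$ for each $w\in W$, which gives cotype $2$.
\end{proof}

\begin{example}\label{nomax}
There is a nonreflexive homogeneous lattice on $\R$ which has cotype $2$ and satisfies (A), but on which both $\sup_tA_t|f|$ and $(\sum_{k\in\Z}|A_{2^{k+1}}f-A_{2^k}f|^2)^{1/2}$ define unbounded operators. By Theorem \ref{main}, it satisfies \eqref{dp} with $s=2$.
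\end{example}

\begin{proof}
Let $\delta_1,\delta_2,\dots$ list each number $4^{-k}$, $k\ge2$, exactly $4^k$ times. Put
$$
S=\bigcup_l[4^l,4^l+\delta_l],\qquad S'=\bigcup_l[4^l+2\delta_l,4^l+3\delta_l].
$$
We claim that $|S'\cap(S+h)|\le1$ for all $h$. If the $l$-th interval of $S'$ meets the $j$-th interval of $S+h$, then $|4^l-4^j-h|\le3/16$, which determines the integer $4^l-4^j$. If this integer is nonzero, it determines $(l,j)$. If it is zero, then $\delta_l\le h\le3\delta_l$, which determines $\delta_l$. The claim follows in both cases.

Let $W$ consist of all $w\ge0$ with $w^2\le\mu*\one_S$ for some probability measure $\mu$. This family has the required properties, and $\int_{S'}w^2\le1$ for $w\in W$. Take $B=B_W\cap L_{3/2,1}$ with the sum of the two norms. The space $L_{3/2,1}$ has cotype $2$ \cite{C}, and it satisfies (A) by Remark \ref{boyd} and Theorem \ref{DA}. For $w\in W$ we have $w'=(A_tw^2)^{1/2}\in W$, and H\"older's inequality gives
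$$(A_t|f|^{4/3})^{3/2}\le w'A_t(|f|^2/w).$$
So $B_W$ satisfies (A) with $p=4/3$. Hence $B$ has cotype $2$ and satisfies (A).

Partition $S$ into sets of measure $1$. For $f$ constant on each of them and zero outside $S$, we have $\|f\|_W\le\|f\|_2\le C\|f\|_{3/2,1}$. Thus $B$ contains the nonreflexive space $\ell_{3/2,1}$.

Let $S_N$ and $S'_N$ be the parts of $S$ and $S'$ with $\delta_l\ge4^{-N-1}$. Each has measure $N$. For $f=\one_{S_N}$ we have $\|f\|\le CN^{2/3}$. On the $l$-th interval of $S_N'$ we have $A_{\delta_l}f=0$ and $A_{4\delta_l}f=1/8$. So both operators, applied to $f$, are bounded below on $S'_N$ by an absolute positive constant. But for $w\in W$,
$$N\le\Big(\int_{S_N'}1/w\Big)^{2/3}\Big(\int_{S'}w^2\Big)^{1/3},$$
and hence $\|\one_{S_N'}\|\ge N^{3/4}$.
\end{proof}

The weights in the last construction are a variant of the asymptotically symmetric measures that go back to Carleson \cite{Ca}.

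\begin{proof}[Proof of Theorem \ref{counter}]
Normalize the measure on $\T$. Put $h_k=2\pi2^{-k}$ and $\varepsilon_k=k^{-1/\sigma}$. Let $W$ consist of the positive functions $w$ of mean $1$ such that
$$
|w(x\pm h_k)-w(x)|\le\varepsilon_kw(x)\quad\text{a.e.},\qquad k\ge1.
$$
Take $B=B_W$, and note that $\|f\|_1\le\|f\|_W$.

Suppose $s>\sigma$. Let $g\in B$ and $w\in W$ with $I=\int|g|^2/w<\infty$. Let $g_k$ and $w_k$ be the means of $g$ and $w$ over $[x,x+h_k]$. Then $w_k\in W$, and $I_k=\int|g_k|^2/w_k\le I$ by the Cauchy--Schwarz inequality. For $k\ge1$ write
$$a=g_k,\quad a'=T_{h_k}g_k,\quad v=w_k,\quad v'=T_{h_k}w_k.$$
Since $g_{k-1}=(a+a')/2$ and $w_{k-1}=(v+v')/2$,
$$
2(I_k-I_{k-1})=\int\frac{vv'}{v+v'}\Big|\frac{a'}{v'}-\frac av\Big|^2.
$$
Now $a'-a=v'(a'/v'-a/v)+a(v'-v)/v$, and $|v'-v|\le\varepsilon_kv\le v$. Therefore
$$
\|\Delta_{h_k}g_k\|_W^2\le\int\frac{|a'-a|^2}v\le24(I_k-I_{k-1})+2\varepsilon_k^2I.
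$$
As $s>2$ and $\sum\varepsilon_k^s<\infty$, taking the infimum over $w$ gives $\sum_k\|\Delta_{h_k}g_k\|_W^s\le C\|g\|_W^s$.

The symbol of $g\mapsto\Delta_{h_k}g_k$ is $(e^{ih_k\xi}-1)^2/(ih_k\xi)$, which has no zeros for $0<|h_k\xi|<2\pi$. Since $h_k=\ell_{-k}$, we obtain $\|Q_{-k}g\|_W\le C\|\Delta_{h_k}g_k\|_W$ for $k\ge1$. On $\T$ we have $Q_k=0$ for $k\ge0$. So \eqref{LP} holds with $\Lambda=\ell_s$, and Lemma \ref{LPJ} gives \eqref{dp}.

Conversely, suppose \eqref{dp} holds. For small $c>0$ consider the Riesz product
$$w(x)=\prod_{j=1}^N(1+c\varepsilon_j\cos4^jx).$$
A shift by $\pm h_k$ leaves the factors with $2j\ge k$ unchanged. So it changes $\log w$ by at most
$$\sum_{2j<k}2c\varepsilon_j4^jh_k\le Cc\varepsilon_k.$$
Thus $w\in W$ for a suitable $c$ independent of $N$, and then $\|w\|_W\le1$.

Choose a periodic $f$ with $f^{(r)}=w-1$, so that $\|f^{(r)}\|_W\le2$. Since $\widehat w(4^j)=c\varepsilon_j/2$ for $1\le j\le N$,
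$$
4^{jr}\|\Delta_{\pi4^{-j}}^{r+1}f\|_W\ge4^{jr}\|\Delta_{\pi4^{-j}}^{r+1}f\|_1\ge2^rc\varepsilon_j.
$$
By \eqref{W}, the sums $\sum_{j=2}^N\varepsilon_j^s$ are bounded in $N$. Hence $s>\sigma$.
\end{proof}

By Theorem \ref{main}(a), this last space fails (A), and therefore also (D). So it satisfies \eqref{dp} for all $s>\sigma$, while \eqref{S} fails in it for every $\Lambda$.

\end{document}
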